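\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Fun}{\operatorname{Fun}}

\begin{document}
\title{The commutant of the Laplace-Dunkl operator on $S^{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The differential-reflection operators commuting with the Dunkl Laplacian on $S^{n-1}$ are determined for every finite reflection group $W$ and all complex multiplicities. Those that are regular across the mirrors are generated by $W$ and the Dunkl angular momenta. Further symmetries exist precisely when some multiplicity is an integer, and they are characterized by the preservation of a space of quasi-invariants. On $S^2$, the number of symmetries of each large order is computed for every $W$. The conditions at the mirrors are shown to determine the principal symbols in large order, but not always in low order. For $\ZZ_2^n$, a basis of the commutant is given for all parameters, and the place of the Bannai--Ito algebra within it is identified.
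\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to find all the symmetries of the Dunkl Laplacian on the sphere. For the group $\ZZ_2^3$, Genest, Vinet and Zhedanov \cite{GVZ} exhibited three symmetries and showed that they realize a central extension of the Bannai--Ito (BI) algebra. They did not prove that the list is complete. The question will be settled here in any dimension, for any finite reflection group $W$ and any complex multiplicities $\mu_\alpha$. The coefficients of a symmetry will only be assumed smooth on some open set away from the mirrors.

The symmetries that send polynomials to smooth functions will be seen to be generated by $W$ and the Dunkl angular momenta (Theorem \ref{thm:smooth}). The remaining ones will be characterized in Theorem \ref{thm:main}. They exist if and only if some $\mu_\alpha$ is an integer. On $S^2$, the number of independent symmetries of order $d$ will be found to be
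\begin{align}\label{count}
c_d=|W|\,|\Gamma|\,\Big(\frac{(d+1)(d+2)}{2}-\sum_{\alpha:\ \mu_\alpha\in\ZZ}\mu_\alpha^2\Big)
\end{align}
for all large $d$ (Theorem \ref{thm:count}). Here the sum runs over mirrors, and $\Gamma$ is the quotient of $W$ by the reflections of non-integer multiplicity. For $\ZZ_2^n$, a basis will be obtained in every order (Theorem \ref{thm:basis}).

We begin with the operators under study and with what is known about them.

\subsection{The Dunkl Laplacian on $S^{n-1}$}
Let $n\geq2$, let $W\subset O(n)$ be a finite reflection group, and let $\Phi$ be a system of positive roots of unit length. We write $\alpha$ also for the linear form $\langle\alpha,x\rangle$, and $s_\alpha$ for the reflection in the mirror $\alpha=0$. The numbers $\mu_\alpha\in\CC$ are constant on $W$-orbits of mirrors. The Dunkl operators \cite{DX}
\begin{align*}
\cD_i=\partial_{x_i}+\sum_{\alpha\in\Phi}\frac{\mu_\alpha\alpha_i}{\alpha}(1-s_\alpha)
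\end{align*}
commute and preserve polynomials. The Dunkl Laplacian
\begin{align}\label{Lap}
\Delta=\sum_i\cD_i^2=\nabla^2+\sum_{\alpha\in\Phi}\mu_\alpha\Big(\frac{2}{\alpha}\partial_\alpha-\frac{1-s_\alpha}{\alpha^2}\Big)
\end{align}
commutes with $W$. Put $r^2=\sum x_i^2$, $E=\sum x_i\partial_{x_i}$ and $\gamma=\sum\mu_\alpha$. The angular part $\Delta_S$ of $\Delta$ is defined by
\begin{align}\label{polar}
r^2\Delta=E(E+n-2+2\gamma)+\Delta_S .
\end{align}
One has
\begin{align}\label{rel}
[\Delta,x_i]=2\cD_i,\qquad[\cD_i,r^2]=2x_i,\qquad[\Delta,r^2]=4E+2n+4\gamma,
\end{align}
so that $\ad\Delta$, $\ad r^2$ and $\ad E$ span a copy of $\mathfrak{sl}_2$. The $x_i$, the $\cD_i$ and $W$ generate the rational Cherednik algebra $\cH$. We denote by $\cA\subset\cH$ the algebra generated by $W$ and the angular momenta $L_{ij}=x_i\cD_j-x_j\cD_i$.

A root $\alpha$ will be called \emph{resonant} if $\mu_\alpha\in\ZZ$. Let $W_0$ be the normal subgroup generated by the non-resonant reflections, and set
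\begin{align*}
\Gamma=W/W_0,\qquad \delta=\prod_{\alpha\in\Phi}\alpha^2,\qquad q=\prod_{\alpha\text{ resonant}}\alpha^{2|\mu_\alpha|}.
\end{align*}
The group $W$ has a character equal to $-1$ on the resonant reflections and to $1$ on the others. Hence $\Gamma$ is trivial only if there is no resonant root.

\subsection{Differential-reflection operators}
Fix a non-empty connected open set $U\subset S^{n-1}$ inside a chamber. For $g\in W$, let $X_g$ be the open cone over $gU$, and let $X=\bigcup_gX_g$. A \emph{differential-reflection operator} is a sum $P=\sum_{w\in W}P_w\,w$, where the $P_w$ are differential operators with $C^\infty$ coefficients on $X$. This expression is unique, since $W$ acts freely on $X$. The order $d$ of $P$ is the largest order of the $P_w$. Its \emph{symbol} is $\sigma(P)=\sum_w\sigma_w(x,\xi)\,w$, where $\sigma_w$ is the symbol of order $d$ of $P_w$.

The restrictions to $X_g$ of a function $f$ and of the coefficients $P_w$, $\sigma_w$ are called their \emph{branches}. They are written $f_g$, $P_{w,g}$, $\sigma_{w,g}$, and we put $P_g=\sum_wP_{w,g}\,w$. A function or an operator is \emph{piecewise rational} if its branches have coefficients in $\CC[x][\delta^{-1}]$. We regard $\Fun(\Gamma)$ as the space of functions that are constant on each $X_g$, with a value depending only on the class of $g$ in $\Gamma$. The indicator function of a class $g$ is $1_g$.

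Operators on $\bigcup_g gU\subset S^{n-1}$ are identified with the operators on $X$ that commute with $r^2$ and $E$. The \emph{commutant} $\cC$ consists of those that commute with $\Delta_S$, and its elements are the \emph{symmetries}. By \eqref{polar}, $\cC$ is the centralizer of $\Delta$, $r^2$ and $E$. By \eqref{rel}, it contains $\cA$. We let $c_d$ be the dimension of the space of symmetries of order at most $d$, modulo those of lower order.

\subsection{Earlier work}
The symmetries of \cite{GVZ} were extended to $\ZZ_2^n$ in \cite{DGV,DGLV}, where they realize a higher rank BI algebra. For general $W$, Feigin and Hakobyan \cite{FH} found the relations, a basis and the centre of $\cA$. It is known that $\cA$ is the centralizer of $\mathfrak{sl}_2$ \emph{inside} $\cH$ \cite{CDM}. These results concern operators that are assumed to be polynomials in $x_i$, $\cD_i$ and $W$.

Additional integrals of Calogero--Moser systems at integer coupling go back to Chalykh and Veselov \cite{CV}, and examples for angular systems are given in \cite{CL}. In the opposite direction, Taniguchi \cite{T} showed that non-integer couplings force integrals with constant symbols to have reflection-invariant symbols.

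The use of ad-nilpotency, of bounded pole orders and of operators preserving quasi-invariants is taken from the work of Berest, Chalykh, Etingof and Ginzburg \cite{BEG,BC1,BC2}. The space $Q$ below is a variant of the $\CC W$-valued quasi-invariants of \cite{BC1}. The group $\Gamma$ also governs the fully supported Harish-Chandra bimodules of $\cH$, by a theorem of Simental \cite{S}.

\subsection{Outline}
The material is arranged as follows.
\begin{itemize}
\item Section 2: Ad-nilpotent operators, Rationality, Regular symmetries
\item Section 3: Behaviour at a mirror, The commutant, A spanning set
\item Section 4: Symbols, Number of symmetries, An obstruction in order two
\item Section 5: A basis for $\ZZ_2^n$, The Bannai--Ito algebra
\end{itemize}

\section{Ad-nilpotent operators and $\Delta_S$}
This section embeds $\cC$ in a larger algebra whose elements are shown to be piecewise rational. The regular symmetries are then determined.

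\subsection{Rationality}
Let $\cN$ be the set of differential-reflection operators annihilated by some power of $\ad\Delta$. It is an algebra containing $\cC$. By \eqref{rel}, it also contains $\cH$ and $E$. Let $P$ have order $d$ and symbol $\sigma$. Since $\Delta$ and $r^2$ commute with $W$, the symbol of order $d+1$ of $[\Delta,P]$ and the symbol of order $d-1$ of $[r^2,P]$ are respectively
\begin{align}\label{symb}
2\,\xi\cdot\partial_x\,\sigma\qquad\text{and}\qquad-2\,x\cdot\partial_\xi\,\sigma .
\end{align}

\begin{lemma}\label{lem:rat}
Every $P\in\cN$ is piecewise rational, and the branches of its symbol are polynomials in $(x,\xi)$.
\end{lemma}
\begin{proof}
By \eqref{symb}, $(\xi\cdot\partial_x)^j\sigma_w=0$ for some $j$. If $P$ has order $0$, this says that all $j$-th derivatives of its coefficients vanish, so their branches are polynomials.

We continue by induction on the order $d$. Let $u_1,\dots,u_n$ be basic invariants of $W$. Their Jacobian is proportional to $\prod\alpha$. They are therefore local coordinates on $X$, and the vector fields $\partial_{u_i}$ are $W$-invariant with coefficients in $\CC[x][\delta^{-1}]$. Write $P=\sum_{|\ba|\leq d}F_\ba\partial_u^\ba$ with $F_\ba$ of order $0$. For $|\ba|=d$ one has
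\begin{align*}
(\ad u)^\ba P=(-1)^d\,\ba!\,F_\ba .
\end{align*}
Thus $F_\ba\in\cN$, and its branches are polynomial.

By induction on the order, any differential operator with coefficients in $\CC[x][\delta^{-1}]$ is a combination of the $\cD^\ba w$ with coefficients in the same ring. It follows that $\partial_u^\ba\delta^j\in\cH$ for large $j$. The operator
\begin{align*}
P\delta^j-\sum_{|\ba|=d}F_\ba\,\partial_u^\ba\delta^j
\end{align*}
then lies in $\cN$ and has order less than $d$. It is piecewise rational by induction, and hence so is $P$.

Finally, if a branch of $\sigma_w$ had a pole along a mirror, each application of $\xi\cdot\partial_x$ would raise the order of that pole by one. This contradicts $(\xi\cdot\partial_x)^j\sigma_w=0$.
\end{proof}

In particular, $\cN$ and $\cC$ do not depend on $U$, and \emph{we henceforth take $U$ to be a whole spherical chamber}.

\subsection{Symbols and regular symmetries}
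Say that $P$ has \emph{weight} $k$ if $[E,P]=kP$. By Lemma \ref{lem:rat}, $\cN$ is the direct sum of its weight spaces. Let $\gr\cN$ and $\gr\cC$ be the spans of the symbols of the elements of $\cN$ and $\cC$. As $\cH\subset\cN$, the space $\gr\cN$ is a bimodule over $\CC[x,\xi]\rtimes W$. By \eqref{symb}, it is stable under $\xi\cdot\partial_x$ and $x\cdot\partial_\xi$, and thus under the group $SL_2$ acting on the pair $(x,\xi)$.

By the first fundamental theorem of invariant theory, $\CC[x,\xi]^{SL_2}$ is the algebra $\CC[\ell]$ generated by the $\ell_{ij}=x_i\xi_j-x_j\xi_i$. Its component of degree $d$ in the $\ell_{ij}$ has dimension
\begin{align*}
\kappa_d=\frac1{d+1}\binom{n+d-1}{d}\binom{n+d-2}{d}.
\end{align*}

\begin{lemma}\label{lem:sl2}
The algebra $\cN$ is a union of finite-dimensional $\mathfrak{sl}_2$-modules, and $\gr\cC=(\gr\cN)^{SL_2}$.
\end{lemma}
\begin{proof}
The symbol of an element of weight $k$ and order $d$ has total degree $k+2d$ in $(x,\xi)$. Filter $\cN$ by this number. The terms of the filtration are finite-dimensional by Lemma \ref{lem:rat}. They are $\mathfrak{sl}_2$-stable, and the induced action on $\gr\cN$ is \eqref{symb}. The second claim follows by complete reducibility.
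\end{proof}

We shall use the fact that each branch $P_g$ of a piecewise rational operator is determined by its action on polynomials. Indeed, the jets of a polynomial at the $|W|$ points of a regular orbit can be prescribed at will.

\begin{theorem}\label{thm:smooth}
For any $W$, any complex multiplicities and any $P\in\cC$, the following are equivalent:
\begin{enumerate}
\item[(a)] $P\in\cA$;
\item[(b)] for every polynomial $p$, the function $Pp$ extends to a $C^\infty$ function on $S^{n-1}$;
\item[(c)] all the branches $P_g$ are the same rational operator.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b). Assume (b) and let $p$ be homogeneous. The branches $P_gp$ are homogeneous rational functions. On adjacent chambers they agree to infinite order along the common wall, so they coincide. Hence $P_gp$ does not depend on $g$, and (c) follows.

Assume (c). By Lemma \ref{lem:sl2}, the coefficients of $\sigma(P)$ lie in $\CC[\ell]$, so some element of $\cA$ has the same symbol. Subtracting it lowers the order, and (a) follows by induction.
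\end{proof}

\section{Commutant of $\Delta_S$ and quasi-invariants}
In this section, commutation with $\Delta_S$ is converted into divisibility conditions at the mirrors.

\subsection{Behaviour at a mirror}
For a piecewise rational function $f$, put
\begin{align*}
f^\pm_{\alpha,g}=f_g\pm f_{s_\alpha g},\qquad\alpha\in\Phi,\ g\in W.
\end{align*}
Let $O$ be a $W$-orbit of mirrors, of multiplicity $\mu$. Denote by $v_O^\pm(f)$ the minimum of $\ord_\alpha f^\pm_{\alpha,g}$ over $\alpha\in O$ and $g\in W$, where $\ord_\alpha$ is the order of vanishing along $\alpha=0$. For resonant $O$, set
\begin{align*}
Q_O=\{f:\ v_O^+(f)\geq0,\ v_O^-(f)\geq-2\mu\}.
\end{align*}
The space $Q$ of \emph{quasi-invariants} consists of the piecewise rational functions that lie in $Q_O$ for every resonant $O$. When a root $\alpha$ is fixed, we write $s=s_\alpha$ and use orthonormal coordinates $(t,z)$ with $t=\alpha$. The dual coordinates are $(\tau,\zeta)$.

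\begin{lemma}\label{lem:wall}
Let $P\in\cN$. If $\alpha$ is not resonant, then $P_g=P_{s_\alpha g}$ for all $g$. If $O$ is resonant, then $PQ_O\subset Q_O$.
\end{lemma}
\begin{proof}
Let $O$ be any orbit and $\alpha\in O$. Write \eqref{Lap} as $\Delta=D+\sum_\beta\mu_\beta\beta^{-2}s_\beta$, where $D$ is a differential operator. Since $(wf)_g=w(f_{w^{-1}g})$, one finds
\begin{align*}
(\Delta f)^\pm_{\alpha,g}=\Big(D\pm\frac{\mu}{t^2}s\Big)f^\pm_{\alpha,g}+\sum_{\beta\neq\alpha}\frac{\mu_\beta}{\beta^2}\,s_\beta\big(f^\pm_{s_\beta\alpha,\,s_\beta g}\big).
\end{align*}
Moreover $D=\partial_t^2+2\mu t^{-1}\partial_t-\mu t^{-2}+D'$, where $D'$ is $s$-invariant and regular along $t=0$. The only derivative in $t$ that occurs in $D'$ is $\partial_t$, and its coefficient is odd in $t$. So $D'$ does not lower $\ord_\alpha$.

Let $v\leq v_O^\pm(f)$ and $f^\pm_{\alpha,g}=t^va(z)+t^{v+1}b(z)+\cdots$. It follows that
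\begin{align}\label{ind}
(\Delta f)^\pm_{\alpha,g}=c^\pm(v)\,t^{v-2}a+c^\pm(v+1)\,t^{v-1}b+O(t^v),
\end{align}
where
\begin{align*}
c^\pm(j)=\begin{cases}j(j-1+2\mu),&\pm(-1)^j=1,\\(j-1)(j+2\mu),&\pm(-1)^j=-1.\end{cases}
\end{align*}
If $\mu\notin\ZZ$, then $c^-$ has no integer zero. If $\mu\in\ZZ$, the integer zeros of $c^+$ are $0,1$ and those of $c^-$ are $-2\mu,1-2\mu$.

Let $B$ be the space of those $f$ for which the orders of all the $\Delta^jf$, $j\geq0$, along the mirrors of $O$ have a common lower bound. By \eqref{ind}, $\Delta$ lowers $v=v_O^\pm(f)$ by exactly $2$ whenever $c^\pm(v)\neq0$. Hence, for $\mu\notin\ZZ$, every $f\in B$ has $f^-_{\alpha,g}=0$. For $\mu\in\ZZ$, one gets $B\subset Q_O$. In that case \eqref{ind} also shows that $\Delta Q_O\subset Q_O$, so that $B=Q_O$.

Now
\begin{align*}
\Delta^jP=\sum_i\binom ji\big((\ad\Delta)^iP\big)\Delta^{j-i}.
\end{align*}
Only finitely many of the $(\ad\Delta)^iP$ are nonzero, and each lowers orders by a bounded amount. Thus $PB\subset B$, which proves the second claim. Since $B$ contains the polynomials, one has $P_gp=P_{sg}\,p$ for every polynomial $p$ when $\mu\notin\ZZ$. This proves the first.
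\end{proof}

For resonant $\alpha$ and $\eta=\pm1$, define
\begin{align*}
I_\alpha=(t,\tau),\qquad\varphi_\alpha=q/\alpha^{2|\mu_\alpha|},\qquad
M_\alpha(\eta)=\begin{cases}2|\mu_\alpha|-1,&\eta\mu_\alpha>0,\\2|\mu_\alpha|,&\text{otherwise.}\end{cases}
\end{align*}
The polynomial $\varphi_\alpha$ is $s$-invariant and is not divisible by $t$.

\begin{lemma}\label{lem:symb}
Let $O$ be resonant, and let $P$ be a piecewise rational operator with $PQ\subset Q_O$. Then, for $\alpha\in O$, the branches of $\sigma(P)$ have no pole along $\alpha=0$. Moreover,
\begin{align}\label{cond}
(\sigma_{w,g}-\sigma_{w,sg})+\eta\,(\sigma_{sw,g}-\sigma_{sw,sg})\in I_\alpha^{M_\alpha(\eta)}
\end{align}
for all $w,g\in W$ and $\eta=\pm1$, the ideal being taken in the ring of symbols regular along $\alpha=0$.
\end{lemma}
\begin{proof}
Fix $w$ and $g$, and put $P_w^\pm=P_{w,g}\pm P_{w,sg}$. Let $h\in Q$ have nonzero branches only at $g$ and $sg$, and write $h^\pm=h^\pm_{\alpha,g}$. The function $f=w^{-1}h$ is in $Q$. Only the terms $w$ and $sw$ of $P$ contribute to the branches of $Pf$ at $g$ and $sg$, and
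\begin{align*}
2(Pf)^+_{\alpha,g}&=(P_w^++P_{sw}^+s)h^++(P_w^--P_{sw}^-s)h^-,\\
2(Pf)^-_{\alpha,g}&=(P_w^-+P_{sw}^-s)h^++(P_w^+-P_{sw}^+s)h^-.
\end{align*}
Let $a(z)$ be any polynomial. One may take $h^+=\varphi_\alpha t^ja$ and $h^-=0$ when $j\geq0$. One may also take $h^+=0$ and $h^-=\varphi_\alpha t^ja$ when $j\geq-2\mu$. In both cases the factor $\varphi_\alpha$ ensures the conditions at the other resonant mirrors.

Expand
\begin{align*}
A^\pm=(P_w^\pm+\eta P_{sw}^\pm)\,\varphi_\alpha=\sum_{i,\ba}t^i\,p^\pm_{i,\ba}(t\partial_t)\,\partial_z^\ba,
\end{align*}
where the $p^\pm_{i,\ba}$ are polynomials with coefficients in $\CC(z)$. Use the first family of test functions with $(-1)^j=\eta$ and the second with $(-1)^j=-\eta$. As $a$ is arbitrary, the condition $Pf\in Q_O$ gives
\begin{align*}
p^+_{i,\ba}(j)&=0&&\text{for }0\leq j<-i,&&(-1)^j=\eta,\\
p^+_{i,\ba}(j)&=0&&\text{for }-2\mu\leq j<-2\mu-i,&&(-1)^j=-\eta,\\
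p^-_{i,\ba}(j)&=0&&\text{for }0\leq j<-2\mu-i,&&(-1)^j=\eta,\\
p^-_{i,\ba}(j)&=0&&\text{for }-2\mu\leq j<-i,&&(-1)^j=-\eta.
\end{align*}
Let $n_\eta(N)$ count the integers $j\in[0,N)$ with $(-1)^j=\eta$. Then $n_+(N)\geq\lceil N/2\rceil$ and $n_-(N)\geq\lfloor N/2\rfloor$. Recall that $2\mu$ is even. A nonzero $p^+_{i,\ba}$ therefore has degree $e\geq n_\eta(-i)+n_{-\eta}(-i)\geq-i$. A nonzero $p^-_{i,\ba}$ has degree
\begin{align*}
e\geq n_\eta(-2\mu-i)+n_{-\eta}(2\mu-i).
\end{align*}
This also gives $e\geq-i$. Keeping only the term whose argument is $2|\mu|-i$, it gives in addition $i+2e\geq M_\alpha(\eta)$.

The contribution of $p^\pm_{i,\ba}$ to the symbol is a multiple of $t^{i+e}\tau^e\zeta^\ba$. So the symbols of $A^\pm$ are regular along $t=0$, and that of $A^-$ lies in $I_\alpha^{M_\alpha(\eta)}$. Both claims follow, since $\varphi_\alpha$ is invertible along $t=0$.
\end{proof}

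\subsection{The commutant}
Let $\cR=\Fun(\Gamma)\otimes\CC[x][q^{-1}]$. Let $\cR\cH$ be the space of operators
\begin{align}\label{form}
P=\sum_{\ba,w}f_{\ba,w}\,\cD^\ba\,w,\qquad f_{\ba,w}\in\cR .
\end{align}
It is an algebra. Indeed, $\cR$ is $W$-stable and
\begin{align*}
[\cD_i,f]=\partial_{x_i}f+\sum_\alpha\mu_\alpha\alpha_i\,\frac{f-s_\alpha f}{\alpha}\,s_\alpha .
\end{align*}
If $\alpha$ is not resonant, the quotient has branches $(f_g-s_\alpha f_g)/\alpha$ and lies in $\cR$. If $\alpha$ is resonant and $\mu_\alpha\neq0$, then $\alpha^{-1}\in\cR$.

\begin{proposition}\label{prop:N}
One has $\cN=\{P\in\cR\cH:\ PQ\subset Q\}$. In particular, $1_g\,q\in\cN$ for every $g\in\Gamma$.
\end{proposition}
\begin{proof}
The right-hand side is stable under $\ad\Delta$ and $\ad E$, so it is spanned by weight vectors. By \eqref{form} and Lemma \ref{lem:symb}, its elements have polynomial symbols. A nonzero element of weight $k$ and order $d$ thus has $k+d\geq0$, this being the degree of its symbol in $x$. Each application of $\ad\Delta$ lowers $k+d$ by at least one. Hence the right-hand side is contained in $\cN$. It plainly contains $1_g\,q$.

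Conversely, let $P\in\cN$. By Lemma \ref{lem:wall}, $PQ\subset Q$. By Lemmas \ref{lem:rat} and \ref{lem:wall}, there are $h_g\in\cH$ such that $P$ and $\sum_{g\in\Gamma}1_g\,h_g$ have the same symbol. Then
\begin{align}\label{reduce}
qP-\sum_{g\in\Gamma}(1_g\,q)\,h_g
\end{align}
is an element of $\cN$ of lower order. By induction, $P\in\cR\cH$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $W$ and the complex multiplicities be arbitrary.
\begin{enumerate}
\item[(i)] A differential-reflection operator on the sphere commutes with $\Delta_S$ if and only if it has the form \eqref{form} and preserves $Q$.
\item[(ii)] The group $\Gamma$ acts on $\cC$ by automorphisms, with fixed subalgebra $\cA$. The algebra $\cC$ is a finitely generated left $\cA$-module.
\item[(iii)] If no $\mu_\alpha$ is an integer, then $\cC=\cA$.
\end{enumerate}
\end{theorem}
\begin{proof}
Necessity in (i) follows from Proposition \ref{prop:N}, since $\cC\subset\cN$. Conversely, an operator satisfying the two conditions is in $\cN$. Being an operator on the sphere, it has weight $0$ and commutes with $r^2$. It is thus a highest weight vector of weight $0$ in a finite-dimensional $\mathfrak{sl}_2$-module, so it commutes with $\Delta$.

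For $h\in W$, the map $(f_g)\mapsto(f_{gh})$ on piecewise rational functions commutes with $W$ and with rational differential operators. Conjugation by it is an automorphism of $\cC$, which sends $(P_g)$ to $(P_{gh})$. The subgroup $W_0$ acts trivially by Lemma \ref{lem:wall}, and the fixed subalgebra is $\cA$ by Theorem \ref{thm:smooth}. Furthermore, $\gr\cC$ is a $\CC[\ell]$-submodule of $\Fun(\Gamma)\otimes\CC[\ell]\otimes\CC W$, hence finitely generated. This proves (ii), and (iii) is the case $\Gamma=1$.
\end{proof}

\subsection{A spanning set}
The symmetries can be written down explicitly whenever $\cH$ is a simple algebra. By \cite[Theorem 3.1]{BEG}, this is so when the Hecke algebra of $W$ with parameters $e^{2\pi i\mu_\alpha}$ is semisimple, and in particular when all the $\mu_\alpha$ are integers.

\begin{proposition}\label{prop:span}
If $\cH$ is simple, then $\cC$ is spanned by the operators
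\begin{align*}
\sum_{j\geq0}\frac{(\ad\Delta)^j(\ad r^2)^j}{4^j\,j!\,(j+1)!}\,\big(a\,1_g\,q\,b\big),
\end{align*}
where $g\in\Gamma$, and $a,b$ are monomials in $x_i$, $\cD_i$, $W$ such that $a\,q\,b$ has weight $0$.
\end{proposition}
\begin{proof}
Let $\cN'=\sum_g\cH\,1_g\,q\,\cH$. By \eqref{reduce}, every element of $\cN$ is brought into $\cN'$ by left multiplication with a power of $q$. The right $\cH$-module $\cN$ is finitely generated, because $\gr\cN$ is finitely generated over $\CC[x,\xi]$. So the two-sided ideal $\{h\in\cH:h\cN\subset\cN'\}$ contains a power of $q$, and therefore $\cN=\cN'$.

The sum over $j$ is the extremal projector of $\mathfrak{sl}_2$. It acts on the zero weight vector of the $(2l+1)$-dimensional irreducible module as the scalar ${}_2F_1(-l,l+1;2;1)=\delta_{l0}$. It thus projects the zero weight space of $\cN$ onto $\cC$.
\end{proof}

\section{Symbols and the number of symmetries}
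Let $G$ be the space of elements of $\Fun(\Gamma)\otimes\CC[x,\xi]\otimes\CC W$ that satisfy \eqref{cond} at every resonant mirror. It is an $SL_2$-stable $\CC[x,\xi]$-module, and $\gr\cN\subset G$ by Section 3. The simplest possible answer to the counting problem would be $\gr\cC=G^{SL_2}$. In this section, that equality is proved on $S^2$ in all large orders and is shown to be false in general.

\subsection{Lifting symbols}
Fix a resonant $\alpha$ and a class $g\in\Gamma$. Note that $sg\neq g$ in $\Gamma$. Put $\chi=1_g-1_{sg}$ and $e_\eta=(1+\eta s)/2$.

\begin{lemma}\label{lem:lift}
If $f\in Q$, then $\chi\,t^{M_\alpha(\eta)}e_\eta f$ satisfies the conditions defining $Q$ at the mirror $\alpha$. Moreover, $\varphi_\alpha^{2|\mu_\alpha|+1}G\subset\gr\cN$.
\end{lemma}
\begin{proof}
Put $\mu=\mu_\alpha$, $M=M_\alpha(\eta)$ and $h=e_\eta f\in Q$. Let $h^\pm$ refer to any pair of chambers exchanged by $s$. Multiplication by $\chi$ either annihilates $h^+$ and $h^-$ or exchanges them up to sign. We therefore need
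\begin{align*}
\ord_\alpha(t^Mh^-)\geq0,\qquad\ord_\alpha(t^Mh^+)\geq-2\mu .
\end{align*}
This is clear for $M=2|\mu|$. If $\mu>0$ and $\eta=1$, then $h^-$ is odd in $t$, so its order is at least $1-2\mu$. If $\mu<0$ and $\eta=-1$, then $h^+$ is odd, so its order is at least $1$. In both cases $M=2|\mu|-1$ suffices, and the first claim follows.

A factor $\varphi=\varphi_\alpha$ ensures the conditions at the other resonant mirrors. By Proposition \ref{prop:N}, both $\varphi\,t^M\chi e_\eta$ and $\varphi\,(1_g+1_{sg})$ lie in $\cN$.

The polynomials $p$ with $p\,\chi e_\eta\in\gr\cN$ form an ideal $Y$ that is stable under $\partial=\xi\cdot\partial_x$. Let $y_j=\varphi^{j+1}t^{M-j}\tau^j$. Then $y_0\in Y$ and
\begin{align*}
\varphi\,\partial y_j-(j+1)(\partial\varphi)\,y_j=(M-j)\,y_{j+1}.
\end{align*}
Hence $\varphi^{M+1}I_\alpha^M\subset Y$. By \eqref{cond}, every element of $G$ is a sum of terms $p\,(1_g+1_{sg})\,w$ with $p$ arbitrary and of terms $p\,\chi e_\eta w$ with $p\in I_\alpha^{M_\alpha(\eta)}$. This gives the second claim.
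\end{proof}

\begin{theorem}\label{thm:count}
Let $W$ and the complex multiplicities be arbitrary.
\begin{enumerate}
\item[(i)] There is a $d_0$ such that $|W||\Gamma|\,\kappa_{d-d_0}\leq c_d\leq|W||\Gamma|\,\kappa_d$ for $d\geq d_0$. Consequently, $\cC=\cA$ if and only if no $\mu_\alpha$ is an integer.
\item[(ii)] For $n=3$, the space $\gr\cC$ has finite codimension in $G^{SL_2}$, and \eqref{count} holds for all sufficiently large $d$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both parts use the following observation. Let $T$ be the quotient by $\gr\cN$ of an $SL_2$-stable $\CC[x,\xi]$-module of symbols. Its annihilator is then $SL_2$-stable. If it contains a product $p(x)$ of linear forms, it contains $p(ax+b\xi)$ for all $a,b$. So at each point $(x,\xi)$ of its zero set, one of these linear forms vanishes on both $x$ and $\xi$.

(i) The upper bound follows from $\gr\cC\subset\Fun(\Gamma)\otimes\CC[\ell]\otimes\CC W$. For the lower bound, take
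\begin{align*}
T=\big(\Fun(\Gamma)\otimes\CC[x,\xi]\otimes\CC W\big)/\gr\cN,
\end{align*}
which is annihilated by $q$. The nonzero element
\begin{align*}
\Theta=\prod_{\alpha\in\Phi}\sum_j\big(\alpha(x)\xi_j-x_j\alpha(\xi)\big)^2
\end{align*}
of $\CC[\ell]$ vanishes whenever $x$ and $\xi$ lie in a common mirror. By the Nullstellensatz, some power $\Theta^N$ annihilates $T$. By Lemma \ref{lem:sl2}, $\gr\cC$ then contains $\Fun(\Gamma)\otimes\Theta^N\CC[\ell]\otimes\CC W$, which gives the lower bound. The corresponding count for $\cA$ is $|W|\kappa_d$, and $\kappa_d$ is a polynomial in $d$. Hence $\cC\neq\cA$ when $\Gamma\neq1$. The converse is Theorem \ref{thm:main}(iii).

(ii) We may assume that a resonant root exists. Take $T=G/\gr\cN$. By Lemma \ref{lem:lift}, $T$ is annihilated by a power of each $\varphi_\alpha$. Let $(x,\xi)$ be in the zero set of the annihilator. For every resonant $\alpha$, the vectors $x$ and $\xi$ lie in a resonant mirror other than $\alpha$. They therefore lie in two distinct mirrors. As $n=3$, they are collinear, and all the $\ell_{ij}$ vanish at $(x,\xi)$. So each $\ell_{ij}$ acts nilpotently on $T$. The $\CC[\ell]$-module $G^{SL_2}/\gr\cC$ is finitely generated and embeds in $T$. It is thus finite-dimensional.

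It remains to count $G^{SL_2}$. Here $\CC[\ell]$ is the polynomial ring in the three components of $x\times\xi$. In orthonormal coordinates with $t=x_1$, the monomial $\ell_{23}^a\ell_{13}^b\ell_{12}^c$ is homogeneous of degree $b+c$ in $(t,\tau)$. So a form of degree $d$ in $\CC[\ell]$ lies in $I_\alpha^M$ exactly when it vanishes to order $M$ at the point $[\alpha]\in\mathbb{P}^2$. For large $d$, this imposes $M(M+1)/2$ conditions, and the conditions at distinct points are independent.

For each resonant $\alpha$ and each $\eta$, \eqref{cond} constrains $|W||\Gamma|/4$ components, and together these components are linearly independent. With $m=|\mu_\alpha|$, the number of conditions at $[\alpha]$ is
\begin{align*}
\frac{|W||\Gamma|}{4}\Big(\frac{(2m-1)2m}{2}+\frac{2m(2m+1)}{2}\Big)=|W||\Gamma|\,m^2 .
\end{align*}
Subtracting these from $|W||\Gamma|\kappa_d$ yields \eqref{count}.
\end{proof}

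\subsection{An obstruction in order two}
The restriction to large orders cannot be removed. Let $W=B_2$ act on $(x_1,x_2)$ and fix $x_3$, and let all $\mu_\alpha=1$. The $W$-invariant function $\lambda=\max(|x_1|,|x_2|)$ has linear branches $\lambda_g=g(x_1)$, the fundamental chamber being $x_1>x_2>0$. Consider the symbol whose only component is
\begin{align*}
\sigma_{1,g}=\ell_{12}\,\big(\lambda_g(x)\,\xi_3-x_3\,\lambda_g(\xi)\big).
\end{align*}
The difference $\lambda_g-\lambda_{s_\alpha g}$ is a multiple of $\alpha$, and $\ell_{12}\in I_\alpha$. Hence $\sigma_{1,g}-\sigma_{1,s_\alpha g}\in I_\alpha^2$ for every $\alpha$, and $\sigma\in G^{SL_2}$.

\begin{proposition}\label{prop:obs}
No symmetry has the symbol $\sigma$. Thus $\gr\cC\neq G^{SL_2}$ in this case.
\end{proposition}
\begin{proof}
Suppose that $P\in\cC$ has symbol $\sigma$. Then $P'=[P,x_3]\in\cN$ has order $1$, weight $1$ and symbol $\lambda\ell_{12}$.

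Let $O_1$ consist of the two coordinate mirrors and $O_2$ of the two diagonal ones. Let $e\in\CC W$ be the idempotent of the character that equals $-1$ on the reflections of $O_1$ and $1$ on those of $O_2$. Put $L=L_{12}$. Since $\lambda$ is invariant, $[L,\lambda]$ is multiplication by $\lambda'=(x_1\partial_{x_2}-x_2\partial_{x_1})\lambda$. There is thus a piecewise rational function $f$, homogeneous of degree $1$, such that
\begin{align}\label{two}
P'e=\lambda Le+fe=L\lambda e+(f-\lambda')e .
\end{align}

Suppose that $h\in Q_O$ is fixed by the reflections of $O$. Then $h^-_{\alpha,g}$ is odd in $\alpha$, so it has at most a simple pole. As $\lambda^-_{\alpha,g}$ is divisible by $\alpha$, it follows that $\lambda h\in Q_O$. The image of $e$ is fixed by the reflections of $O_2$. The image of $Le$ is fixed by those of $O_1$, because $L$ anticommutes with every reflection of $W$. By \eqref{two} and Lemma \ref{lem:wall}, $fe$ maps $Q$ into $Q_{O_1}$, and $(f-\lambda')e$ maps $Q$ into $Q_{O_2}$.

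Now apply Lemma \ref{lem:symb}. The branches of $f$ have no poles, so they are linear. For $\alpha\in O_1$, condition \eqref{cond} with $\eta=-1$ makes $f^-_{\alpha,g}$ divisible by $\alpha^2$, hence zero. For $\alpha\in O_2$, condition \eqref{cond} with $\eta=1$ makes $(f-\lambda')^-_{\alpha,g}$ divisible by $\alpha$.

Let $s$ exchange $x_1$ and $x_2$, and let $R_i$ change the sign of $x_i$. Since $sR_1=R_2s$, the first condition gives $f_1-f_s=f_{R_1}-f_{sR_1}$. The branches of $\lambda'$ at $1$, $s$, $R_1$, $sR_1$ are $-x_2$, $x_1$, $x_2$, $-x_1$. On the plane $x_1=x_2$, the second condition gives $f_1-f_s=-2x_1$ and $f_{R_1}-f_{sR_1}=2x_1$. This is a contradiction.
\end{proof}

\section{The group $\ZZ_2^n$ and the Bannai--Ito algebra}
We now take $W=\ZZ_2^n$, with reflections $R_i$ and multiplicities $\mu_i$. In this case no obstruction occurs and the commutant has an explicit basis.

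\subsection{A basis of the commutant}
For $j\geq0$, let $\mathcal{E}_i(j)$ consist of $x_i^j$ and $x_i^jR_i$ and, when $\mu_i\in\ZZ$, of the operators
\begin{align*}
\sgn(x_i)\,x_i^j\,(1+\eta R_i)\qquad\text{for those }\eta=\pm1\text{ with }j\geq M_i(\eta).
\end{align*}
Let $\nu_i(j)\in\{2,3,4\}$ be the number of its elements. Each $F\in\mathcal{E}_i(j)$ preserves $Q$, by the first claim of Lemma \ref{lem:lift} and because it involves only $x_i$. So $F\in\cN$. As $F$ has weight $j$ and commutes with $r^2$, it generates an $\mathfrak{sl}_2$-module of dimension $j+1$. The map
\begin{align*}
\iota_F:\ x_i^{j-b}\xi_i^b\ \longmapsto\ \frac{(j-b)!}{2^b\,j!}\,(\ad\cD_i^2)^bF
\end{align*}
therefore intertwines $2\xi_i\partial_{x_i}$ with $\ad\Delta$.

Call a monomial in the $\ell_{ij}$, $i<j$, \emph{non-crossing} if it contains no factor $\ell_{ik}\ell_{jl}$ with $i<j<k<l$. These monomials form the classical basis of $\CC[\ell]$ (see \cite{FH}).

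\begin{theorem}\label{thm:basis}
Let $W=\ZZ_2^n$ and $\mu_i\in\CC$. Then $\gr\cC=G^{SL_2}$. A basis of $\cC$ is formed by the operators
\begin{align*}
(\iota_{F_1}\otimes\cdots\otimes\iota_{F_n})(p),\qquad F_i\in\mathcal{E}_i(j_i),
\end{align*}
where $p$ runs over the non-crossing monomials and $j_i$ is the degree of $p$ in $(x_i,\xi_i)$. In particular, on $S^2$ one has, for every $d\geq0$,
\begin{align*}
c_d=\sum_{a+b+c=d}\nu_1(b+c)\,\nu_2(a+c)\,\nu_3(a+b).
\end{align*}
\end{theorem}
\begin{proof}
These operators have weight $0$. They commute with $\Delta$, since $\xi\cdot\partial_x\,p=0$. So they lie in $\cC$.

The space $\Fun(\Gamma)\otimes\CC[x,\xi]\otimes\CC W$ is a tensor product of $n$ factors, and \eqref{cond} at $x_i=0$ concerns only the $i$-th. Hence $G=\bigotimes_iG_i$. The factor $G_i$ is the direct sum, over $j\geq0$ and $F\in\mathcal{E}_i(j)$, of the spaces $\CC[x_i,\xi_i]_j\cdot x_i^{-j}F$. The symbols $p\prod_ix_i^{-j_i}F_i$ of the listed operators thus form a basis of $G^{SL_2}$, which contains $\gr\cC$.
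\end{proof}

For example, when $\mu_1=1$ the choice $p=\ell_{12}$ gives the symmetry
\begin{align*}
\sgn(x_1)\Big(x_1\cD_2-x_2\big(\partial_{x_1}+x_1^{-1}\big)\Big)(1+R_1),
\end{align*}
which does not belong to $\cA$.

\subsection{The Bannai--Ito algebra}
Let $n=3$ and $\widetilde P=R_1R_2R_3$. The operators of \cite{GVZ} are
\begin{align*}
K_1&=L_{23}R_2+\mu_2R_3+\mu_3R_2+\tfrac12R_2R_3,\\
K_2&=L_{13}R_1R_2+\mu_1R_3+\mu_3R_1+\tfrac12R_1R_3,\\
K_3&=L_{12}R_1+\mu_1R_2+\mu_2R_1+\tfrac12R_1R_2,\\
\Omega&=-K_1R_2R_3-K_2R_1R_3-K_3R_1R_2+\textstyle\sum_i\mu_iR_i+\tfrac12,
\end{align*}
together with the total Casimir operator $\widetilde C=\Omega\widetilde P$. It is shown there that the $K_i$ commute with $\widetilde C$, that $\Delta_S$ is a quadratic polynomial in $\Omega$, and that
\begin{gather*}
\{K_i,K_j\}=K_l-2\mu_l\widetilde C+2\mu_i\mu_j\qquad(\{i,j,l\}=\{1,2,3\}),\\
K_1^2+K_2^2+K_3^2=\widetilde C^2+\mu_1^2+\mu_2^2+\mu_3^2-\tfrac14 .
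\end{gather*}
These identities are polynomial in the $\mu_i$, so they hold for complex values.

\begin{proposition}
Consider all differential-reflection operators on $S^2$ if no $\mu_i$ is an integer, and otherwise those satisfying condition (b) of Theorem \ref{thm:smooth}. Among them, the commutants of $\Delta_S$ and of $\Omega$ have the respective bases
\begin{align*}
K_1^aK_2^bK_3^c\,R_1^{e_1}R_2^{e_2}R_3^{e_3}\qquad\text{and}\qquad K_1^aK_2^bK_3^c\,\widetilde C^{e_1}\widetilde P^{e_2},
\end{align*}
where $a,b,c\geq0$ and $e_i\in\{0,1\}$.
\end{proposition}
\begin{proof}
By Theorems \ref{thm:smooth} and \ref{thm:main}, the first commutant is $\cA$. The symbols of the first family form a basis of $\CC[\ell]\rtimes W$, which proves the first claim.

The second commutant is contained in the first. As $\widetilde P$ is central in $\cA$, it is the centralizer of $\widetilde C$ in $\cA$. The symbols $k_i$ of the $K_i$ anticommute pairwise. The reflection $R_i$ commutes with $k_i$ and anticommutes with the other two. The symbol of $\widetilde C$ is $-\omega$, where $\omega=\sum k_iR_i$.

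Any symbol can be written uniquely as $\sigma=a_0+\sum a_iR_i$, with $a_0,\dots,a_3$ polynomials in the $k_i$ and $\widetilde P$. These coefficients commute with $\omega$, and
\begin{align*}
[\omega,\sigma]=2\widetilde P\,\big((a_2k_3+a_3k_2)R_1+(a_1k_3+a_3k_1)R_2+(a_1k_2+a_2k_1)R_3\big).
\end{align*}
If this vanishes, the equation $a_1k_2=-a_2k_1$ gives $a_1=a'k_1$ for some $a'$. It then follows that $a_2=a'k_2$ and $a_3=a'k_3$. So $\sigma=a_0+a'\omega$. The symbols of the second family form a basis of the space of such elements, and induction on the order completes the proof.
\end{proof}

The relations above reduce any word in $K_i$ and $\widetilde C$ to the monomials $K_1^aK_2^bK_3^c\widetilde C^{e_1}$. In the setting of the proposition, the commutant of $\Omega$ is therefore the algebra defined by those relations, with $\widetilde C$ central and the central involution $\widetilde P$ adjoined. The commutant of $\Delta_S$ is obtained by adjoining the three reflections.

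\section{Conclusion}
The symmetries of the Dunkl Laplacian on $S^{n-1}$ have been characterized for all finite reflection groups and all complex multiplicities. The Dunkl angular momenta and the reflections generate all the regular symmetries. They generate the whole commutant exactly when no multiplicity is an integer. On $S^2$, the number of symmetries is given by \eqref{count} in large order for every group, and by Theorem \ref{thm:basis} in every order for $\ZZ_2^3$.

Some questions about integer multiplicities are left open. For a general non-Abelian group, no closed formula has been obtained for $c_d$ in low order on $S^2$, and only its leading asymptotics has been found for $n\geq4$. Proposition \ref{prop:obs} shows that such a formula cannot come from the conditions \eqref{cond} alone. The spanning set of Proposition \ref{prop:span} also requires $\cH$ to be simple. It would be desirable to have one for the remaining parameters, where Theorem \ref{thm:main} still applies.

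\end{document}
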